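\documentclass[10pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}^{p-1}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sg}[1]{\|#1\|_{\psi_2}}

\title{\bfseries A Short Proof of Uniform Signal Recovery\\
From Non-Linear Observations}
\author{Claude}
\date{Autonomous unpublished manuscript}

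\begin{document}
\maketitle

\begin{quote}\small
\textbf{Abstract.}
Genzel and Stollenwerk showed that the generalized Lasso recovers a whole class of
signals from a single sub-Gaussian measurement ensemble, even when the observations
are non-linear and contain adversarial outliers. Their proof combines three
specialized results: a matrix deviation inequality with sharp dependence on the
sub-Gaussian norm, a uniform bound on partial sums of squares, and Mendelson's
theorem on product processes. We give a proof that uses none of them. It rests on
the observation that a quadratic empirical process has sub-Gaussian increments once
it is divided by the square root of its own (shifted) supremum. This follows from a
second-order Taylor bound and one Gaussian integral. The only outside input is
Talagrand's classical bound for sub-Gaussian processes, on which the original proof
also depends. We obtain the guarantee in full, with a slightly weaker requirement
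on the sample size.
\end{quote}

\section{Introduction}\label{sec:intro}

We revisit the following question from non-linear compressed sensing.

\begin{problem}\label{prob}
Measurement vectors $a_1,\dots,a_m\in\R^p$ are drawn once. Afterwards, an adversary
picks a signal $x$ from a class $\X$ and reveals perturbed values
$y_i\approx F(a_i,x)$ of an unknown, possibly discontinuous function $F$. Given a
convex set $K\subset\R^p$, how large must $m$ be so that the \emph{generalized Lasso}
\begin{equation}\label{eq:lasso}\tag{$\mathsf{P}_{K,y}$}
  \min_{z\in K}\ \tfrac1m\sum_{i=1}^m\big(y_i-\ip{a_i}{z}\big)^2
\end{equation}
approximates a prescribed representative $Tx\in K$ of $x$, whatever the adversary does?
\end{problem}

Genzel and Stollenwerk \cite[Thm.~2.7]{GS23} gave a general answer, which covers
quantized, modulo, and single-index observations, among others. The purpose of this
article is to prove their theorem by simpler means.

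\subsection{Prior Art}\label{subsec:prior}

Two lines of work are relevant. The first concerns Problem~\ref{prob} itself. Plan
and Vershynin \cite{PV16} treated a fixed signal and Gaussian measurements. The
passage to a whole signal class in \cite{GS23} is based on approximating the
observation by a more regular one and controlling the \emph{absolute} approximation
error. The resulting stochastic terms are estimated there with three results:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item the matrix deviation inequality of Jeong, Li, Plan, and Y{\i}lmaz
  \cite[Cor.~1.2]{JLPY22}, which is responsible for the factor $L^2\log L$ in the
  sample size, where $L$ bounds the sub-Gaussian norm of $a_i$;
\item a bound of Dirksen and Mendelson \cite[Thm.~2.10]{DM21} on the largest partial
  sums of $\ip{a_i}{v}^2$;
\item Mendelson's inequality for empirical product processes \cite[Thm.~1.13]{Men16}.
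\end{enumerate}
Later articles use covering arguments to obtain better rates for Gaussian
measurements and piecewise Lipschitz links \cite{CSNL23,ABC26}. They work under
different hypotheses and do not contain the general theorem, of which we know no
second proof.

The second line concerns quadratic and product processes. Following \cite{MPT07},
streamlined bounds for general sub-Gaussian classes were given by Dirksen
\cite[Thm.~5.5]{Dir15} and Bednorz \cite{Bed16}; see \cite{Tho23} for products and
\cite{AV25} for higher powers. Such bounds can replace (iii). However, each needs a
chaining argument of its own, and they yield $L^4$ in place of $L^2\log L$, so
(i) would still be required. Closest to our method is the work of Liaw, Mehrabian,
Plan, and Vershynin \cite{LMPV17}, which extends a Gaussian result of Schechtman
\cite{Sch06}. For a matrix $A$ with isotropic sub-Gaussian rows, they show that
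$\|Av\|_2-\sqrt m\|v\|_2$ has sub-Gaussian increments and then apply Talagrand's
theorem. Result (i) sharpens this by means of a new Bernstein inequality. Both
results concern linear functionals of an isotropic vector, and so do not apply to
the non-linear factors arising in Problem~\ref{prob}.

\subsection{Contributions and Overview}\label{subsec:contrib}

We replace (i)--(iii) by one estimate, Proposition~\ref{prop:quad}, and prove it in
less than a page. Applied directly, it bounds the quadratic term, with the factor
$L^2\log L$. Applied to subsamples, it bounds the outliers. Applied to sums and
differences, it bounds the product processes. We construct no chain and use no
Bernstein inequality, symmetrization, or truncation. As a by-product, a factor $L^4$
in the outlier condition of \cite{GS23} becomes $L^2$.

Several ingredients are borrowed. The model, the use of the absolute approximation
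error, and the splitting into three terms are those of \cite{GS23}. The plan of
first creating sub-Gaussian increments and then quoting Talagrand's theorem comes
from \cite{Sch06,LMPV17}. The Gaussian integration in the proof of
Lemma~\ref{lem:self} is the method of mixtures of de la Pe\~na, Klass, and Lai
\cite[Thm.~2.1]{PKL04}. Bounding a quadratic process in terms of its own square root
is familiar from Rudelson's work \cite{Rud99}, and polarization is standard. What we
have not seen elsewhere is Lemma~\ref{lem:self} for dependent factors, and its use
with a single random normalizer for the entire process.

\subsection{Technical Challenges}\label{subsec:techn}

Consider the quadratic process $Z_s=\sum_{i=1}^N(f_{s,i}^2-\E f_s^2)$ generated by
independent copies of a sub-Gaussian process $\{f_s\}$ with $\E f_s^2\le 1$. Its
increments are centered sums of products $g_ih_i$, where $g=\frac12(f_s+f_{s'})$ and
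$h=2(f_s-f_{s'})$. Such sums have exponential rather than Gaussian tails, so the
standard bound for sub-Gaussian processes is not available. This is why the works
above have to treat two tail regimes separately.

The exponential regime only occurs when $\sum_i g_i^2$ is atypically large. We show
that dividing by $(3N+\sum_ig_i^2)^{1/2}$ removes it, however $g$ and $h$ depend on
each other. This denominator varies with the pair $(s,s')$, but enlarging a
denominator can only decrease a sub-Gaussian norm. One may therefore use a common
upper bound for all pairs, and
\[
  s\ \longmapsto\ \frac{Z_s}{\big(4N+\sup_{s'}|Z_{s'}|\big)^{1/2}}
\]
has sub-Gaussian increments. A bound on the supremum of this process is a quadratic
inequality for $\sup_s|Z_s|$, which is then solved.

\subsection{Overview and Notation}\label{subsec:notation}

Section~\ref{sec:results} states the recovery guarantee, and Section~\ref{sec:tools}
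the estimates behind it. After some closing comments in Section~\ref{sec:concl}, the
proofs are given in Sections~\ref{sec:proof} and~\ref{sec:prooftools}.

We write $\lesssim$ for inequality up to a universal factor, and
$[m]=\{1,\dots,m\}$. The sub-Gaussian norm of a random variable is
$\sg f=\inf\{b>0:\E e^{f^2/b^2}\le2\}$, and
$\sg a=\sup_{v\in\Sph}\sg{\ip av}$ for a random vector. Jensen's inequality and
$e^z\ge1+z^2/2$ for $z\ge0$ give
\begin{equation}\label{eq:moments}
  \E f^2\le\log2\cdot\sg f^2\qquad\text{and}\qquad \E f^4\le2\sg f^4 .
\end{equation}
The mean width of $H\subset\R^n$ is $w(H)=\E\sup_{v\in H}\ip\gamma v$, where
$\gamma$ is a standard Gaussian vector. A map $\Phi\colon S\to\R^n$ induces the
pseudo-metric $d_\Phi(s,s')=\|\Phi s-\Phi s'\|_2$ on $S$. For $\nu\in\R^m$, we let
$\|\nu\|_{[k]}$ be the Euclidean norm of its $k$ entries of largest modulus, and
$\sigma_k(\nu)_2$ that of the other entries.

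As usual, processes are taken to be separable: each supremum below agrees almost
surely with the supremum over a fixed countable subset.\footnote{This convention is
implicit in \cite{GS23} and in the results quoted there. It holds automatically when
$\X$ is countable, or when the processes $\xi_t$ and $\eps_t$ of
Assumption~\ref{ass:incr} have $d_T$-continuous paths. Something of the kind is
necessary, because the hypotheses do not detect a change of $F(a,x)$ on a null set
depending on $x$.}

\section{Main Result}\label{sec:results}

The hypotheses in this section are those of \cite[Sec.~2]{GS23}.

\subsection{Model Setup}

\begin{assumption}\label{ass:model}\leavevmode
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item The random vector $a\in\R^p$ is centered, with $\E[aa^{\mathsf T}]=I_p$ and
  $\sg a\le L$. The signal set $\X$ is an arbitrary non-empty set. The output
  function $F\colon\R^p\times\X\to\R$ may be random and may depend on $a$. We put
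  $\tilde y(x)=F(a,x)$.
\item The pairs $(a_i,F_i)$, $i\in[m]$, are independent copies of $(a,F)$. They
  define the vector $\tilde{\mathbf y}(x)=(F_i(a_i,x))_{i\in[m]}$ and the matrix
  $A\in\R^{m\times p}$ with rows $a_i$.
\item The set $K\subset\R^p$ is convex, and the target function $T\colon\X\to K$ has
  bounded image.
\end{enumerate}
\end{assumption}

By \eqref{eq:moments}, we always have $L\ge(\log2)^{-1/2}>1.2$.

\begin{definition}\label{def:param}
The \emph{target mismatch} of $x\in\X$ is $\rho(x)=\|\E[\tilde y(x)a]-Tx\|_2$. The
\emph{local mean width} of $H\subset\R^p$ is $w_t(H)=w(t^{-1}H\cap\Sph)$ for $t>0$,
and $w_0(H)=w(\operatorname{cone}(H)\cap\Sph)$, where
$\operatorname{cone}(H)=\{\lambda v:\lambda\ge0,\ v\in H\}$.
\end{definition}

\subsection{Increment Conditions}

No regularity is demanded of $\tilde y$ itself, only of an approximation and of the
modulus of its error.

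\begin{assumption}\label{ass:incr}
For a given $t\ge0$, there are random variables $\{\tilde y_t(x)\}_{x\in\X}$ and
numbers $r,\hat r,L_t,\hat L_t\ge0$ such that
\[
  \xi_t(x)=\ip a{Tx}-\tilde y_t(x)\qquad\text{and}\qquad
  \eps_t(x)=|\tilde y(x)-\tilde y_t(x)|
\]
satisfy, for all $x,x'\in\X$ and $v\in\Sph$,
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $\E\big[\eps_t(x)\,|\ip av|\big]\le t/64$;
\item $\sg{\xi_t(x)}\le r$ and $\sg{\xi_t(x)-\xi_t(x')}\le L_t\,d_T(x,x')$;
\item $\sg{\eps_t(x)}\le\hat r$ and
  $\sg{\eps_t(x)-\eps_t(x')}\le\hat L_t\,d_T(x,x')$.
\end{enumerate}
\end{assumption}

\subsection{Uniform Recovery Guarantee}

\begin{theorem}\label{thm:main}
Suppose that Assumptions~\ref{ass:model} and~\ref{ass:incr} hold for some $t\ge0$,
and write $\omega=w_t(K-T\X)$. Fix $m_0\in\{0,\dots,m\}$, $\Delta>0$, $u\ge1$, and
$u_0\ge\sqrt{m_0\log(em/m_0)}$. With $C$ a sufficiently large universal constant,
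suppose that\footnote{We read $m_0\log(em/m_0)$ as $0$ if $m_0=0$. For $t=0$, as in
\cite{GS23}, condition \eqref{eq:m3} means $r=\hat r=L_t=\hat L_t=0$.}
\begin{align}
  m&\ge CL^2\log L\cdot(\omega^2+u^2),\label{eq:m1}\\
  m&\ge CL^2\Delta^2\cdot(\omega^2+u_0^2),\label{eq:m2}\\
  m&\ge CL^2t^{-2}\cdot\big((r^2+\hat r^2)(\omega^2+u^2)
      +(L_t^2+\hat L_t^2)\,w^2(T\X)\big).\label{eq:m3}
\end{align}
Then, outside an event of probability at most $e^{-u^2}+e^{-u_0^2}$, the bound
$\|\hat z-Tx\|_2\le t$ holds simultaneously for all $x\in\X$ with $\rho(x)\le t/32$,
all $y\in\R^m$ with
\begin{equation}\label{eq:noise}
  \tfrac1{\sqrt m}\|y-\tilde{\mathbf y}(x)\|_{[m_0]}\le\Delta t
  \qquad\text{and}\qquad
  \tfrac1{\sqrt m}\sigma_{m_0}(y-\tilde{\mathbf y}(x))_2\le\tfrac t{20},
\end{equation}
and all minimizers $\hat z$ of \eqref{eq:lasso}.
\end{theorem}

\begin{remark}
In \cite[Thm.~2.7]{GS23}, condition \eqref{eq:m2} has $L^4\Delta^2$ in place of
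$L^2\Delta^2$, and the failure probability is $e^{-cu^2}+e^{-cu_0^2}$ for a universal
$c>0$. Everything else is identical. Since $L>1$, Theorem~\ref{thm:main} contains
that result.
\end{remark}

\section{Self-Normalization and Quadratic Processes}\label{sec:tools}

We quote a single result, Talagrand's bound for processes with sub-Gaussian
increments. It involves neither products nor independent samples.

\begin{theorem}[Talagrand]\label{thm:tal}
Let $S$ be finite and $\Phi\colon S\to\R^n$. Let $\{Y_s\}_{s\in S}$ be random
variables with $\sg{Y_s}\le1$ and $\sg{Y_s-Y_{s'}}\le d_\Phi(s,s')$ for all
$s,s'\in S$. For each $u\ge1$, with probability at least $1-e^{-u^2}$,
\[
  \max_{s\in S}|Y_s|\le C_0\big(w(\Phi S)+u\big),
\]
where $C_0$ is a universal constant.
\end{theorem}

This form is read off from the textbook statements as follows. The increments are
sub-Gaussian for $d=\min\{d_\Phi,2\}$. The generic chaining tail bound
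\cite[Thm.~8.5.5]{Ver18} gives
$\max_{s,s'}|Y_s-Y_{s'}|\lesssim\gamma_2(S,d)+u\operatorname{diam}(S,d)$ with
probability at least $1-2e^{-4u^2}$. Here $\operatorname{diam}(S,d)\le2$, and
$\gamma_2(S,d)\le\gamma_2(S,d_\Phi)\lesssim w(\Phi S)$ by the majorizing measure
theorem \cite[Thm.~2.4.1]{Tal14}. Finally, any one fixed $|Y_s|$ exceeds $2u$ with
probability at most $2e^{-4u^2}$, and $4e^{-4u^2}\le e^{-u^2}$.

The next two statements are proved in Section~\ref{sec:prooftools}. In both, we let
\[
  \kappa\ge1\qquad\text{and}\qquad\ell=\log_2(2\kappa^2)\ge1 .
\]

\begin{lemma}\label{lem:self}
Let $g$ and $h$ be sub-Gaussian random variables, not necessarily independent or
centered, with $\E g^2\le1$ and $\sg g\le\kappa$. If $(g_i,h_i)$, $i\in[N]$, are
independent copies of $(g,h)$, then
\[
  \Bigg\|\frac{\sum_{i=1}^N(g_ih_i-\E[gh])}
             {\big(3N+\sum_{i=1}^Ng_i^2\big)^{1/2}}\Bigg\|_{\psi_2}
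  \le2\sqrt\ell\,\sg h .
\]
\end{lemma}

\begin{proposition}\label{prop:quad}
Let $\Phi\colon S\to\R^n$ have bounded image, and let $\{f_s\}_{s\in S}$ be a process
with
\begin{equation}\label{eq:hyp}
  \E f_s^2\le1,\qquad\sg{f_s}\le\kappa,\qquad
  \sg{f_s-f_{s'}}\le\kappa\,d_\Phi(s,s')\qquad(s,s'\in S).
\end{equation}
Let $\{f_{s,i}\}_{s\in S}$, $i\in[N]$, be independent copies of it. For each $u\ge1$,
with probability at least $1-e^{-u^2}$,
\[
  \sup_{s\in S}\Big|\tfrac1N\sum_{i=1}^Nf_{s,i}^2-\E f_s^2\Big|\le C_1(\eta+\eta^2),
  \qquad\eta=\kappa\sqrt\ell\cdot\frac{w(\Phi S)+u}{\sqrt N},
\]
where $C_1$ is a universal constant.
\end{proposition}

For $\kappa=1$ we have $\ell=1$, and the first condition in \eqref{eq:hyp} follows
from the second by \eqref{eq:moments}. This case is a known bound, cf.\
\cite[Thm.~5.5]{Dir15}. For $f_s=\ip as$ on a subset of the sphere, the proposition
has the sharp dependence on $\kappa$ found in \cite{JLPY22}. Its interest here is
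that one short argument gives both.

\section{Conclusion}\label{sec:concl}

We end the discussion with three comments.
\begin{enumerate}[label=(\arabic*)]
\item \emph{What is assumed.} The majorizing measure theorem is a deep result, and we
  do not reprove it. As in \cite{GS23}, its only role is to convert $\gamma_2$ into a
  mean width. For Proposition~\ref{prop:quad} with $\gamma_2(S,d_\Phi)$ in place of
  $w(\Phi S)$, the basic chaining bound suffices.
\item \emph{Where the logarithm comes from.} The factor $\log L$ in \eqref{eq:m1} is
  an exponent in one application of H\"older's inequality, namely \eqref{eq:holder}.
\item \emph{Limitations.} The argument uses sub-Gaussian increments and does not
  recover the heavier-tailed cases of \cite{Men16}. Nor does it change the rates in
  $t$ provided by \cite{GS23}; see \cite{ABC26} for improvements in that direction.
\end{enumerate}

\section{Proof of the Main Result (Theorem~\ref{thm:main})}\label{sec:proof}

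Let $V=t^{-1}(K-T\X)\cap\Sph$ if $t>0$, and $V=\operatorname{cone}(K-T\X)\cap\Sph$ if
$t=0$, so that $w(V)=\omega$. (If $V$ is empty, only the first paragraph of Step~4 is
needed.) Extend the sample to independent copies $(a_i,F_i,\tilde y_{t,i})$ of
$(a,F,\tilde y_t)$, and let $\E_m$ denote the average over these $m$ copies. Put
$W=\omega+2u$. We enlarge the universal constant $C$ finitely many times.

\paragraph{Step 1: The quadratic term.}
The process $f_v=\ip av$, $v\in V$, satisfies \eqref{eq:hyp} with $\kappa=L$ and
$\Phi=\mathrm{id}$. Since $L>1.2$, we have $\ell\lesssim\log L$. We apply
Proposition~\ref{prop:quad} with $2u$ in place of $u$. By \eqref{eq:m1}, the quantity
$\eta^2=L^2\ell W^2/m$ is $\lesssim1/C$. Hence, with probability at least
$1-e^{-4u^2}$,
\begin{equation}\label{eq:E1}
  \tfrac1m\|Av\|_2^2\ge\tfrac12\qquad\text{for all }v\in V.
\end{equation}

\paragraph{Step 2: The outliers.}
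We claim that, with probability at least $1-e^{-u_0^2}$,
\begin{equation}\label{eq:E2}
  \tfrac1{\sqrt m}\|Av\|_{[m_0]}\le\tfrac1{32\Delta}\qquad\text{for all }v\in V.
\end{equation}
This is trivial for $m_0=0$. Otherwise $u_0^2\ge m_0\ge1$. Fix $I\subset[m]$ with
$|I|=m_0$, and apply Proposition~\ref{prop:quad} to $f_v=\ip av/L$ and the subsample
indexed by $I$, with $\kappa=1$, $\Phi=\mathrm{id}$, and $2u_0$ in place of $u$. With
probability at least $1-e^{-4u_0^2}$,
\[
  \sup_{v\in V}L^{-2}\sum_{i\in I}\ip{a_i}v^2
  \le m_0+C_1\big(\sqrt{m_0}\,(\omega+2u_0)+(\omega+2u_0)^2\big)
  \lesssim\omega^2+u_0^2 .
\]
There are at most $(em/m_0)^{m_0}\le e^{u_0^2}$ sets $I$. A union bound and
\eqref{eq:m2} now give \eqref{eq:E2}.

\paragraph{Step 3: The product terms.}
Let $(g_x,h_v)$ stand for either of the two pairs
\[
  \big(\xi_t(x),\ \ip av\big)\qquad\text{and}\qquad\big(\eps_t(x),\ |\ip av|\big).
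\]
We claim that, for each pair, with probability at least $1-2e^{-4u^2}$,
\begin{equation}\label{eq:E3}
  \big|\E_m[g_xh_v]-\E[g_xh_v]\big|\le\tfrac t{32}
  \qquad\text{for all }x\in\X,\ v\in V.
\end{equation}
Put $r_*=r+\hat r$ and $L_*=L_t+\hat L_t$. If $r_*=0$, which includes the case $t=0$,
then $g_x=0$ almost surely and there is nothing to prove. Otherwise, define
\[
  \alpha=r_*+\frac{L_*\,w(T\X)}W>0,\qquad
  f^\pm_{x,v}=\frac12\Big(\frac{g_x}\alpha\pm\frac{h_v}L\Big),\qquad
  \Phi(x,v)=\Big(\frac{L_*}\alpha\,Tx,\ v\Big)\in\R^{2p}.
\]
For both pairs we have $\sg{h_v}\le L$ and $\sg{h_v-h_{v'}}\le L\|v-v'\|_2$. Together
with Assumption~\ref{ass:incr}(b) and (c), this gives $\sg{f^\pm_{x,v}}\le1$ and
\[
  \sg{f^\pm_{x,v}-f^\pm_{x',v'}}
  \le\tfrac12\big(\tfrac{L_*}\alpha\|Tx-Tx'\|_2+\|v-v'\|_2\big)
  \le d_\Phi\big((x,v),(x',v')\big).
\]
So $f^+$ and $f^-$ satisfy \eqref{eq:hyp} on $\X\times V$ with $\kappa=1$. The mean
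width of a Cartesian product is the sum of the mean widths, whence
\[
  w\big(\Phi(\X\times V)\big)+2u=\tfrac{L_*}\alpha\,w(T\X)+W\le2W .
\]
We apply Proposition~\ref{prop:quad} to $f^+$ and to $f^-$, with $2u$ in place of $u$.
By \eqref{eq:m1}, we have $\eta\le2W/\sqrt m\le1$. Since
$g_xh_v=\alpha L\big((f^+_{x,v})^2-(f^-_{x,v})^2\big)$, the left-hand side of
\eqref{eq:E3} is uniformly at most
\[
  \alpha L\cdot\frac{8C_1W}{\sqrt m}
  =8C_1L\cdot\frac{r_*W+L_*\,w(T\X)}{\sqrt m}
\]
with probability at least $1-2e^{-4u^2}$. By \eqref{eq:m3}, this is at most $t/32$.

\paragraph{Step 4: The error bound.}
As $5e^{-4u^2}\le e^{-u^2}$, the bounds \eqref{eq:E1}, \eqref{eq:E2}, and both
instances of \eqref{eq:E3} hold together outside an event of probability at most
$e^{-u^2}+e^{-u_0^2}$. Assume that they hold, and let $x$, $y$, and $\hat z$ be as in
the theorem. Suppose that $\delta=\|\hat z-Tx\|_2>t$, and put $v=(\hat z-Tx)/\delta$.
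Then $v\in V$. For $t=0$ this is the definition of $V$, and for $t>0$ it holds because
$Tx+tv$ lies on the segment from $Tx$ to $\hat z$, hence in $K$.

Let $q=\|Av\|_2/\sqrt m$, $\nu=y-\tilde{\mathbf y}(x)$, and
$\zeta=\tilde y(x)-\ip a{Tx}$. Since $Tx$ is feasible for \eqref{eq:lasso}, we have
$\|y-ATx-\delta Av\|_2^2\le\|y-ATx\|_2^2$. Expanding the square gives
\begin{equation}\label{eq:basic}
  \tfrac12\,\delta q^2\le\tfrac1m\ip\nu{Av}+\E_m\big[\zeta\ip av\big].
\end{equation}
For the first term, separate the $m_0$ largest entries of $\nu$ from the others. The
Cauchy--Schwarz inequality, \eqref{eq:noise}, and \eqref{eq:E2} yield
\[
  \tfrac1m\ip\nu{Av}
  \le\tfrac1m\|\nu\|_{[m_0]}\|Av\|_{[m_0]}+\tfrac1m\sigma_{m_0}(\nu)_2\|Av\|_2
  \le\tfrac t{32}+\tfrac{tq}{20}.
\]
For the second term, let $H=\eps_t(x)|\ip av|-\xi_t(x)\ip av$. Because
$|\zeta+\xi_t(x)|=\eps_t(x)$, we have pointwise
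\[
  \zeta\ip av\le H\le\zeta\ip av+2\eps_t(x)|\ip av| .
\]
By isotropy, $\E[\zeta\ip av]=\ip{\E[\tilde y(x)a]-Tx}v\le\rho(x)\le t/32$, where $x$
and $v$ are held fixed in the expectation. With Assumption~\ref{ass:incr}(a), it
follows that $\E H\le t/16$. The two instances of \eqref{eq:E3} then give
\[
  \E_m\big[\zeta\ip av\big]\le\E_mH\le\E H+\tfrac t{16}\le\tfrac t8 .
\]
We insert both estimates into \eqref{eq:basic} and use $q^2\ge\frac12$ from
\eqref{eq:E1}:
\[
  \delta\le\frac{5t}{16q^2}+\frac t{10q}
  \le\Big(\frac58+\frac{\sqrt2}{10}\Big)t\le t .
\]
This contradicts $\delta>t$.\qed

\section{Proofs for Section~\ref{sec:tools}}\label{sec:prooftools}

\paragraph{Proof of Lemma~\ref{lem:self}.}
The case $h=0$ is trivial. By homogeneity, we may assume $\sg h=\ell^{-1/2}$, so that
$\E e^{\ell h^2}\le2$. H\"older's inequality, the Cauchy--Schwarz inequality, and
\eqref{eq:moments} give
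\begin{equation}\label{eq:holder}
  \E\big[g^2e^{h^2/2}\big]
  \le\big(\E g^2\big)^{1-1/\ell}\big(\E\big[g^2e^{\ell h^2/2}\big]\big)^{1/\ell}
  \le\big(\E g^4\cdot\E e^{\ell h^2}\big)^{1/(2\ell)}
  \le(2\kappa^2)^{1/\ell}=2 .
\end{equation}
For $b\in\R$, the function $s\mapsto e^{sb-s^2/2}=e^{b^2/2}e^{-(s-b)^2/2}$ has second
derivative at most $e^{b^2/2}$, because $(z^2-1)e^{-z^2/2}\le1$ for all $z$. By
Taylor's theorem,
\[
  e^{sb-s^2/2}\le1+sb+\tfrac12s^2e^{b^2/2}\qquad\text{for all }s,b\in\R .
\]
Taking $s=\lambda g$ and $b=h$, and using \eqref{eq:holder}, we obtain for every
$\lambda\in\R$
\[
  \E e^{\lambda gh-\lambda^2g^2/2}\le1+\lambda\E[gh]+\lambda^2
  \le e^{\lambda\E[gh]+\lambda^2}.
\]
Write $M=\sum_i(g_ih_i-\E[gh])$ and $D=(3N+\sum_ig_i^2)^{1/2}$. By independence of the
pairs,
\[
  \E e^{\lambda M-\lambda^2D^2/2}\le e^{-N\lambda^2/2}.
\]
Following \cite{PKL04}, we integrate both sides over $\lambda\in\R$. By Tonelli's
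theorem, this gives $\E\big[D^{-1}e^{M^2/(2D^2)}\big]\le N^{-1/2}$. Since
$\E D\le(\E D^2)^{1/2}\le2\sqrt N$, the Cauchy--Schwarz inequality yields
\[
  \E e^{M^2/(4D^2)}
  \le\Big(\E D\cdot\E\big[D^{-1}e^{M^2/(2D^2)}\big]\Big)^{1/2}\le\sqrt2 .
\]
Thus $\sg{M/D}\le2=2\sqrt\ell\,\sg h$.\qed

\paragraph{Proof of Proposition~\ref{prop:quad}.}
By separability, it suffices to treat finite $S$. Define
\[
  Z_s=\sum_{i=1}^N\big(f_{s,i}^2-\E f_s^2\big),\qquad
  Z=\max_{s\in S}|Z_s|,\qquad R=\sqrt{4N+Z}.
\]
Given $s,s'\in S$, put $g=\frac12(f_s+f_{s'})$ and $h=2(f_s-f_{s'})$. Then
$gh=f_s^2-f_{s'}^2$, $\E g^2\le1$, and $\sg g\le\kappa$. Moreover, pointwise,
\[
  3N+\sum_{i=1}^Ng_i^2\le3N+\max_{s''\in S}\sum_{i=1}^Nf_{s'',i}^2\le R^2 .
\]
So we may replace the denominator in Lemma~\ref{lem:self} by $R$. Doing so for this
pair, and also for $g=h=f_s$, we get
\[
  \Big\|\frac{Z_s-Z_{s'}}R\Big\|_{\psi_2}\le4\kappa\sqrt\ell\,d_\Phi(s,s')
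  \qquad\text{and}\qquad
  \Big\|\frac{Z_s}R\Big\|_{\psi_2}\le2\kappa\sqrt\ell .
\]
Hence Theorem~\ref{thm:tal} applies to $Y_s=Z_s/(4\kappa\sqrt\ell\,R)$. With
$\beta=4C_0\eta$, it shows that $Z\le\beta\sqrt N\,R$ with probability at least
$1-e^{-u^2}$. On this event, $z=Z/N$ satisfies
\[
  z\le\beta\sqrt{4+z}\le2\beta+\beta\sqrt z\le2\beta+\tfrac12\beta^2+\tfrac12z .
\]
Therefore $z\le4\beta+\beta^2$, which is the assertion.\qed

\begin{thebibliography}{LMPV17}\small

\bibitem[ABC26]{ABC26} P.~Abdalla, R.~Balan, and J.~Chen.
Uniform recovery of structured signals from nonlinear observations: improved error
rates. arXiv:2604.20075, 2026.

\bibitem[AV25]{AV25} P.~Abdalla and R.~Vershynin.
On the dimension-free concentration of simple tensors via matrix deviation.
arXiv:2506.09333, 2025.

\bibitem[Bed16]{Bed16} W.~Bednorz.
Bounds for stochastic processes on product index spaces. arXiv:1601.08053, 2016.

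\bibitem[CSNL23]{CSNL23} J.~Chen, J.~Scarlett, M.~K.~Ng, and Z.~Liu.
A unified framework for uniform signal recovery in nonlinear generative compressed
sensing. arXiv:2310.03758, 2023.

\bibitem[Dir15]{Dir15} S.~Dirksen.
Tail bounds via generic chaining. \emph{Electron. J. Probab.} 20 (2015), no.~53, 1--29.

\bibitem[DM21]{DM21} S.~Dirksen and S.~Mendelson.
Non-Gaussian hyperplane tessellations and robust one-bit compressed sensing.
\emph{J. Eur. Math. Soc.} 23 (2021), 2913--2947. Numbering as cited in \cite{GS23}.

\bibitem[GS23]{GS23} M.~Genzel and A.~Stollenwerk.
A unified approach to uniform signal recovery from non-linear observations.
\emph{Found. Comput. Math.} 23 (2023), 899--972. Numbering as in arXiv:2009.09185.

\bibitem[JLPY22]{JLPY22} H.~Jeong, X.~Li, Y.~Plan, and \"O.~Y{\i}lmaz.
Sub-Gaussian matrices on sets: optimal tail dependence and applications.
\emph{Comm. Pure Appl. Math.} 75 (2022), 1713--1754. Numbering as in arXiv:2001.10631.

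\bibitem[LMPV17]{LMPV17} C.~Liaw, A.~Mehrabian, Y.~Plan, and R.~Vershynin.
A simple tool for bounding the deviation of random matrices on geometric sets.
\emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2169,
Springer, 2017, 277--299.

\bibitem[Men16]{Men16} S.~Mendelson.
Upper bounds on product and multiplier empirical processes.
\emph{Stochastic Process. Appl.} 126 (2016), 3652--3680.

\bibitem[MPT07]{MPT07} S.~Mendelson, A.~Pajor, and N.~Tomczak-Jaegermann.
Reconstruction and subgaussian operators in asymptotic geometric analysis.
\emph{Geom. Funct. Anal.} 17 (2007), 1248--1282.

\bibitem[PKL04]{PKL04} V.~H.~de la Pe\~na, M.~J.~Klass, and T.~L.~Lai.
Self-normalized processes: exponential inequalities, moment bounds and iterated
logarithm laws. \emph{Ann. Probab.} 32 (2004), 1902--1933.

\bibitem[PV16]{PV16} Y.~Plan and R.~Vershynin.
The generalized Lasso with non-linear observations.
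\emph{IEEE Trans. Inf. Theory} 62 (2016), 1528--1537.

\bibitem[Rud99]{Rud99} M.~Rudelson.
Random vectors in the isotropic position. \emph{J. Funct. Anal.} 164 (1999), 60--72.

\bibitem[Sch06]{Sch06} G.~Schechtman.
Two observations regarding embedding subsets of Euclidean spaces in normed spaces.
\emph{Adv. Math.} 200 (2006), 125--135.

\bibitem[Tal14]{Tal14} M.~Talagrand.
\emph{Upper and Lower Bounds for Stochastic Processes}. Springer, 2014.

\bibitem[Tho23]{Tho23} P.~Thompson.
Outlier-robust additive matrix decomposition. arXiv:2310.19136, 2023.

\bibitem[Ver18]{Ver18} R.~Vershynin.
\emph{High-Dimensional Probability}. First edition, Cambridge University Press, 2018.

\end{thebibliography}
\end{document}
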